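\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cn}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\Un}[1]{\mathbf{U}(#1)}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{trace}
\allowdisplaybreaks

\begin{document}

\title[Biharmonic quotients]{Biharmonic quotients on the classical\\ compact Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gudmundsson, Montaldo and Ratto showed that quotients of $2\times2$ minors, and certain quotients of linear functions, are biharmonic on $\SU n$. We obtain both results from one short calculation with two idempotent matrices. It applies to minors of every size, which confirms an extension that they predicted. We also give a short proof of their classification on $\SO n$, $n\ge3$, and correct the one on $\SP n$.
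\end{abstract}

\maketitle

\section{Introduction}

The mechanism of this paper is already visible on $\Un 2$, in the two functions
$$
f=\frac{z_{11}}{z_{22}}\quad\text{and}\quad u=1-\frac{z_{12}z_{21}}{z_{11}z_{22}}.
$$
If $\tau$ is the Laplace--Beltrami operator and $\kappa$ is the complex-bilinear product of gradients, then
\begin{equation}\label{three}
\tau(f)=-2fu,\qquad \kappa(f,u)=0,\qquad \tau(u)=2u^2.
\end{equation}
The product rule now shows that $f$ is biharmonic:
\begin{equation}\label{conclusion}
\tau^2(f)=-2\,\tau(fu)=-2\,(-2fu^2+0+2fu^2)=0.
\end{equation}
We shall see that \eqref{three} holds for every quotient $f$ of two $k\times k$ minors on $\Un n$. The function $u$ is then $k-\tr(AB)$, where $A$ and $B$ are the logarithmic derivatives of the two minors. These matrices are idempotent, and each of the three identities takes only a few lines.

Biharmonic quotients on the classical groups were discovered by Gudmundsson, Montaldo and Ratto \cite{GMR}. They treat linear functions on $\SU n$, $\SO n$ and $\SP n$ in their Theorems 4.2, 5.2 and 6.2, and $2\times2$ minors on $\SU n$ in their Theorem 7.2. The proof of this last result is a long expansion, done partly with \emph{Mathematica}, together with an inspection of cases. In their Remark 7.4 they expect it to extend to $k\times k$ minors. Gudmundsson and Siffert \cite[Section 4]{GS} reproved and generalised the linear case, again by expanding the bitension field. Ghandour and Gudmundsson \cite{GG} computed $\tau$ and $\kappa$ for minors of any size taken from the same columns, in which case the quotient is harmonic. We know of no second proof of \cite[Theorem 7.2]{GMR}, and of no earlier proof for general $k$.

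Theorem~\ref{thm-SU} below contains Theorems 4.2 and 7.2 of \cite{GMR} and settles the case of $k\times k$ minors. Its proof needs only the standard facts of Section~\ref{sec-prelim}. The last three sections are independent of it and concern the other two groups. In Theorem~\ref{thm-SO} we recover the classification on $\SO n$, $n\ge3$. The classification on $\SP n$ is false as stated in \cite{GMR} when $n\ge2$, see Example~\ref{ex-Sp}, and Theorem~\ref{thm-Sp} gives the correct one for the same family of functions. All references to \cite{GMR} are to its arXiv text.

\section{The Riemannian Lie group $\Un N$ and its subgroups}\label{sec-prelim}

Let $G$ be a closed connected subgroup of $\Un N$. We give it the biinvariant metric defined by the scalar product $-\tr(ZW)$ on its Lie algebra $\g$, and fix an orthonormal basis $\B$ of $\g$. Regarding the elements of $\g$ as left-invariant vector fields, we have
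$$
\tau(f)=\sum_{Z\in\B}Z^2(f),\qquad \kappa(f,h)=\sum_{Z\in\B}Z(f)Z(h),
$$
and hence $\tau(fh)=\tau(f)h+2\kappa(f,h)+f\tau(h)$. Matrix-valued functions are differentiated entry by entry, so the generic element $z\in G$ has derivative $Z(z)=zZ$. A function $f$ is \emph{harmonic} if $\tau(f)=0$, \emph{biharmonic} if $\tau^2(f)=0$, and \emph{proper biharmonic} if it is biharmonic but not harmonic.

By a \emph{polynomial} we mean a polynomial in the entries of $z$, without conjugates. If a polynomial vanishes on a non-empty open subset of $G$, then by the identity theorem it vanishes on the connected complexification $G^\cn$. We may therefore test polynomial identities at points of $G^\cn$. A quotient $P/Q$ is always considered on the set where $Q\ne0$, which is open and dense in $G$.

The following formulae are well known. For $\Un N$ see \cite[Lemma 4.1]{Sen} or \cite[Proposition 3.1]{DHK}.

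\begin{lemma}\label{lem-sums}
Let $M\in\cn^{N\times N}$. Then $-\sum_{Z\in\B}\tr(MZ)Z$ is the orthogonal projection of $M$ onto $\g^\cn$ with respect to the trace form. For $G=\Un N$ we have
\begin{equation}\label{sums}
\sum_{Z\in\B}\tr(MZ)\,Z=-M,\qquad \sum_{Z\in\B}ZMZ=-\tr(M)\,I.
\end{equation}
\end{lemma}

\begin{proof}
The set $\B$ is a basis of $\g^\cn$ which is orthonormal for the bilinear form $-\tr(ZW)$. This proves the first claim, and also the first formula because $\mathfrak u(N)^\cn=\cn^{N\times N}$. In entries that formula reads $\sum_Z Z_{ij}Z_{kl}=-\delta_{il}\delta_{jk}$. Multiplying by $M_{jk}$ and summing over $j,k$ gives the second.
\end{proof}

\section{The special unitary group $\SU n$}

In this section we prove the main theorem. We write $\spn p$ for the span of the columns of a matrix $p$.

\begin{theorem}\label{thm-SU}
Let $1\le k\le n$, let $p,q,a,b\in\cn^{n\times k}$ have rank $k$, and consider on $\Un n$ the quotient $f=P/Q$ of
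$$
P(z)=\det(p^tza)\quad\text{and}\quad Q(z)=\det(q^tzb).
$$
\begin{itemize}
\item[(a)] If $\spn p=\spn q$ or $\spn a=\spn b$, then $f$ is harmonic.
\item[(b)] In all other cases $f$ is proper biharmonic.
\end{itemize}
The same is true of the restriction of $f$ to $\SU n$.
\end{theorem}

\begin{proof}
By continuity it is enough to work on the dense set where $PQ\neq0$. There we put
$$
A=a\,(p^tza)^{-1}p^tz,\qquad B=b\,(q^tzb)^{-1}q^tz,
$$
and $A'=I-A$, $B'=I-B$. Clearly $A^2=A$, $B^2=B$ and $\tr A=\tr B=k$. Let
$$
u=k-\tr(AB)=\tr(A'B)=\tr(AB').
$$
The rules for differentiating a determinant and an inverse give
$$
Z(P)=P\tr(AZ),\qquad Z(A)=-AZA+AZ=AZA',
$$
and likewise for $Q$ and $B$. In particular $Z(f)=f\tr((A-B)Z)$. We check the three identities \eqref{three} in turn, using \eqref{sums} to sum over $Z\in\B$.

First, differentiating $f$ once more gives
\begin{align*}
\tau(f)&=f\sum_Z\Big(\big(\tr((A-B)Z)\big)^2+\tr(AZA'Z)-\tr(BZB'Z)\Big)\\
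&=f\,\Big(-\tr\big((A-B)^2\big)-k(n-k)+k(n-k)\Big)=-2fu.
\end{align*}

Secondly, $Z(u)=-\tr(AZA'B+ABZB')$ and $\sum_Z Z(f)Z=-f(A-B)$. Since $AA'=BB'=0$, we get
\begin{align*}
\kappa(f,u)&=f\tr\big(A(A-B)A'B+AB(A-B)B'\big)\\
&=f\tr\big(AB(AB'-A'B)\big)=f\tr\big(AB(A-B)\big)=0.
\end{align*}

Thirdly, $Z^2(A)=AZ(A'-A)ZA'$, so $\tau(A)$ is a multiple of $AA'=0$. Likewise $\tau(B)=0$. Only the cross term of the product rule remains, and
$$
\tau(u)=-2\sum_Z\tr(AZA'BZB')=2\tr(A'B)\tr(AB')=2u^2.
$$
Thus $f$ is biharmonic by \eqref{conclusion}, and it is harmonic exactly when $u\equiv0$.

If $\spn a=\spn b$ then $A$ and $B$ have the same image, so $A'B=0$. If $\spn p=\spn q$ then they have the same kernel, so $AB'=0$. In both cases $u=0$, which proves (a).

In the remaining case we show that the rational function
$$
\tr(AB)=\tr\big((p^tza)^{-1}(p^tzb)(q^tzb)^{-1}(q^tza)\big)
$$
on $\cn^{n\times n}$ is not constant. Choose $x,y\in\cn^n$ with $q^tx=0\ne p^tx$ and $y^ta=0\ne y^tb$. Adding $s\,xy^t$ to $z$ changes only one of the four factors, namely $p^tzb$, and it does so by $s\,\xi\eta^t$ with non-zero $\xi,\eta\in\cn^k$. Symmetrically, we can change $q^tza$ alone by $s'\,\zeta\theta^t$ with non-zero $\zeta,\theta\in\cn^k$. After both changes the coefficient of $ss'$ in $\tr(AB)$ is
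$$
\big(\theta^t(p^tza)^{-1}\xi\big)\cdot\big(\eta^t(q^tzb)^{-1}\zeta\big).
$$
Both factors are non-zero rational functions of $z$, because each of $p^tza$ and $q^tzb$ runs through all $k\times k$ matrices. This proves (b).

Finally, $f$ and $\tau(f)$ are invariant under $z\mapsto e^{i\varphi}z$, and $\mathfrak u(n)$ is the orthogonal sum of $\mathfrak{su}(n)$ and $\mathbb R\,iI$. For invariant functions $\tau$ therefore commutes with restriction to $\SU n$, and such a function vanishes if and only if its restriction does.
\end{proof}

\begin{example}
For $k=1$, linearly independent $p,q$ and $a=e_\alpha$, $b=e_\beta$, we obtain \cite[Theorem 4.2]{GMR}. If the columns of $p,q,a,b$ are standard basis vectors, then $P$ and $Q$ are two arbitrary $k\times k$ minors of $z$. Their quotient is harmonic if they use the same set of rows or the same set of columns, and is proper biharmonic otherwise. For $k=2$ this is \cite[Theorem 7.2]{GMR}.
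\end{example}

Since $\tau$ is linear, we also have the following consequence.

\begin{corollary}
If $Q$ is as in Theorem~\ref{thm-SU} and $P$ is any linear combination of $k\times k$ minors of $z$, then $P/Q$ is biharmonic on $\Un n$ and on $\SU n$.
\end{corollary}

\section{Groups preserving a bilinear form}

In this section we do the calculations for $\SO n$ and $\SP n$ at the same time. Each is the identity component $G$ of the subgroup of $\Un N$ preserving a form $(v,w)=v^tJw$ with $J^t=J^{-1}=\varepsilon J$. For $\SO n$ we have $N=n$, $J=I$ and $\varepsilon=1$. For $\SP n$ we have $N=2n$, $J=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$ and $\varepsilon=-1$. For $p,a\in\cn^N$, let $[p,a]$ denote the function $x\mapsto p^txa$ on $G$.

The first lemma is a coordinate-free form of relations from \cite{GSak} and \cite{GMR}.

\begin{lemma}\label{lem-coeff}
For all $p,q,a,b\in\cn^N$,
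$$
2\tau([p,a])=(\varepsilon-N)[p,a],\qquad
2\kappa([p,a],[q,b])=(p,q)(a,b)-[p,b][q,a].
$$
\end{lemma}

\begin{proof}
The algebra $\g^\cn$ is the fixed space of the involution $M\mapsto-J^tM^tJ$, which preserves the trace form. By Lemma~\ref{lem-sums},
$$
2\sum_Z\tr(MZ)Z=J^tM^tJ-M.
$$
Take $M=ap^tx$, so that $\tr(MZ)=Z([p,a])$, and multiply by $q^tx$ on the left and by $b$ on the right. As $xJ^tx^t=J^t$, this is the formula for $\kappa$. At $x=I$ it says that $2\sum_Z Z_{ij}Z_{kl}=J_{ik}J_{jl}-\delta_{il}\delta_{jk}$. Hence $2\sum_Z ZZ=J^2-NI=(\varepsilon-N)I$, which is the formula for $\tau$.
\end{proof}

The mixed coefficients $[p,b]$ and $[q,a]$ are also used in \cite{GS}. Dividing them by the denominator shortens the calculation, because the formula for $\tau(f)$ then applies to them too.

\begin{lemma}\label{lem-quotient}
Suppose that $q,b\neq0$ and $(q,q)=0$. Put $Q=[q,b]$ and
$$
f=[p,a]/Q,\qquad g=[p,b]/Q,\qquad h=[q,a]/Q.
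$$
Then
\begin{align}
\tau(f)&=gh-f-(p,q)(a,b)\,Q^{-2},\label{tau1}\\
\tau^2(f)&=(p,q)\big((4+2\varepsilon-N)(a,b)-2(b,b)h\big)\,Q^{-2}.\label{tau2}
\end{align}
\end{lemma}

\begin{proof}
The functions $[p,a]$ and $Q$ have the same eigenvalue, so the quotient rule gives $Q^2\tau(f)=2f\kappa(Q,Q)-2\kappa([p,a],Q)$. By Lemma~\ref{lem-coeff} this is \eqref{tau1}. Its special cases $a=b$ and $p=q$ read
$$
\tau(g)=-(p,q)(b,b)\,Q^{-2},\qquad \tau(h)=0.
$$
From $Q\nabla g=\nabla[p,b]-g\nabla Q$, $Q\nabla h=\nabla[q,a]-h\nabla Q$ and Lemma~\ref{lem-coeff} we get
$$
2\kappa(g,h)=gh-f+(p,q)\big((b,a)-(b,b)h\big)\,Q^{-2}.
$$
Therefore
$$
\tau(gh-f)=(p,q)\big((1+\varepsilon)(a,b)-2(b,b)h\big)\,Q^{-2}.
$$
Since $\tau(Q^{-2})=-2Q^{-3}\tau(Q)+6Q^{-4}\kappa(Q,Q)=(N-\varepsilon-3)Q^{-2}$, applying $\tau$ to \eqref{tau1} gives \eqref{tau2}.
\end{proof}

Other denominators will be excluded by looking at the leading pole alone.

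\begin{lemma}\label{lem-pole}
If a quotient $P/Q$ of polynomials is biharmonic on $G$, then the polynomial $P\,\kappa(Q,Q)$ vanishes at every zero of $Q$ in $G^\cn$.
\end{lemma}

\begin{proof}
For any polynomial $F$, the function $Q^{m+2}\tau(FQ^{-m})$ is a polynomial congruent to $m(m+1)F\kappa(Q,Q)$ modulo $Q$. Taking $m=1$ and then $m=3$, we find that $Q^5\tau^2(P/Q)\equiv24\,P\,\kappa(Q,Q)^2$ modulo $Q$.
\end{proof}

\section{The special orthogonal group $\SO n$}

We can now read off \cite[Theorem 5.2]{GMR}.

\begin{theorem}\label{thm-SO}
Let $n\ge3$, let $p,q\in\cn^n$ be linearly independent, and consider on $\SO n$ the quotient $f=P/Q$ of $P=[p,e_\alpha]$ and $Q=[q,e_\beta]$. Then $f$ is harmonic exactly when $\alpha=\beta$ and $(q,q)=(p,q)=0$. It is proper biharmonic in exactly two cases:
\begin{itemize}
\item[(a)] $n=4$, $\alpha=\beta$ and $(q,q)=0\ne(p,q)$;
\item[(b)] $\alpha\ne\beta$ and $(q,q)=(p,q)=0$.
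\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $(q,q)\neq0$. Then $q^\perp\subset\cn^n$ has an orthonormal basis of $n-1\ge2$ vectors. If $\alpha=\beta$, choose a member $v$ of it with $(p,v)\ne0$. If $\alpha\ne\beta$, choose a member $v$ not proportional to $p$, and then a member $v'$ of an orthonormal basis of $v^\perp$ with $(p,v')\ne0$. Take $x\in\SO{n,\cn}$ with $xe_\beta=v$ and, in the second case, $xe_\alpha=v'$. At this point $Q=0$, $P\ne0$ and $2\kappa(Q,Q)=(q,q)\ne0$. By Lemma~\ref{lem-pole}, $f$ is not biharmonic.

Now let $(q,q)=0$. Lemma~\ref{lem-quotient} gives
\begin{align*}
\tau(f)&=-(p,q)\,Q^{-2}, & \tau^2(f)&=(4-n)(p,q)\,Q^{-2} &&\text{if }\alpha=\beta,\\
\tau(f)&=gh-f, & \tau^2(f)&=-2(p,q)\,h\,Q^{-2} &&\text{if }\alpha\ne\beta.
\end{align*}
It remains to note that $h\not\equiv0$, and that $gh-f\not\equiv0$ if $\alpha\ne\beta$. Indeed, where $xe_\beta=e_i$ and $xe_\alpha=e_j$ the polynomial $Q^2(gh-f)$ equals $p_iq_j-p_jq_i$, and this is non-zero for some $i\ne j$.
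\end{proof}

\begin{remark}
The condition $n\ge3$ is not written out in \cite{GMR}, but the abelian group $\SO2$ has to be excluded: there $x_{11}/x_{22}$ is constant.
\end{remark}

\section{The quaternionic unitary group $\SP n$}

We write the first $n$ rows of an element of $\SP n$, or of $\SP{n,\cn}$, as two $n\times n$ blocks $z$ and $w$, with columns $z_\alpha$ and $w_\alpha$. The two halves of a vector $p\in\cn^{2n}$ are denoted by $p',p''\in\cn^n$, and $v\cdot y$ stands for $v^ty$.

\begin{theorem}\label{thm-Sp}
Let $p,q\in\cn^{2n}$ be linearly independent, and consider on $\SP n$ the quotient $f=P/Q$ of
$$
P=p'\cdot z_\alpha+p''\cdot w_\alpha\quad\text{and}\quad Q=q'\cdot z_\beta+q''\cdot w_\beta.
$$
Then $f$ is biharmonic if and only if $q'=\lambda r$ and $q''=\mu r$ for some $r\in\cn^n$ and $\lambda,\mu\in\cn$. When this holds, $f$ is harmonic in exactly two cases:
\begin{itemize}
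\item[(a)] $\alpha=\beta$ and $\lambda p''-\mu p'\in\cn r$;
\item[(b)] $\alpha\ne\beta$ and $p',p''\in\cn r$.
\end{itemize}
\end{theorem}

\begin{proof}
Identify $\cn^n$ with $\cn^n\times\{0\}\subset\cn^{2n}$, on which the form $(\cdot,\cdot)$ vanishes, and put
$$
D(c,d;v,y)=(c\cdot v)(d\cdot y)-(c\cdot y)(d\cdot v).
$$
As test points we use the matrices
$$
\begin{bmatrix}z&zs\\0&(z^t)^{-1}\end{bmatrix}\in\SP{n,\cn},\qquad \det z\ne0,\quad s=s^t.
$$
At these points $z_\beta,w_\beta$ can be any two vectors with $z_\beta\ne0$.

Suppose that $q'=\lambda r$ and $q''=\mu r$. Then $Q=[r,\lambda e_\beta+\mu e_{n+\beta}]$ and $P=[p',e_\alpha]+[p'',e_{n+\alpha}]$. Lemma~\ref{lem-quotient}, applied to both summands, gives $\tau^2(f)=0$ and
$$
Q^2\tau(f)=D(p',r;v,z_\alpha)+D(p'',r;v,w_\alpha),\qquad v=\lambda z_\beta+\mu w_\beta.
$$
For $\alpha=\beta$ this equals $D(\lambda p''-\mu p',r;z_\beta,w_\beta)$, which yields (a). For $\alpha\ne\beta$ it vanishes if $p',p''\in\cn r$. Conversely, at a test point with diagonal $s$ it equals
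$$
(\lambda+\mu s_{\beta\beta})\,D(p'+s_{\alpha\alpha}p'',r;z_\beta,z_\alpha),
$$
and this vanishes identically only if $p',p''\in\cn r$. This yields (b).

Suppose instead that $q',q''$ are linearly independent. By Lemma~\ref{lem-coeff},
\begin{equation}\label{kappaQQ}
\kappa(Q,Q)=-\tfrac12Q^2+E,\qquad E=D(q',q'';z_\beta,w_\beta).
\end{equation}
By Lemma~\ref{lem-pole} it suffices to find a test point where $Q=0$ and $PE\neq0$. The four products of $q',q''$ with $z_\beta,w_\beta$ can be prescribed freely, so $E$ is a non-zero polynomial on the hyperplane $Q=0$ in the space of pairs $z_\beta,w_\beta$. If $\alpha=\beta$ then so is $P$, and we are done. If $\alpha\ne\beta$, fix a pair with $Q=0\ne E$. We may still choose the entry $s_{\alpha\alpha}$, and any $z_\alpha$ independent of $z_\beta$. If $p''=0$, take $p'\cdot z_\alpha\ne0$. Otherwise take $p''\cdot z_\alpha\ne0$. This number is the coefficient of $s_{\alpha\alpha}$ in $P$, so $P\ne0$ for a suitable $s_{\alpha\alpha}$.
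\end{proof}

\begin{example}\label{ex-Sp}
According to \cite[Theorem 6.2]{GMR}, $f$ is harmonic whenever $\alpha=\beta$ and proper biharmonic whenever $\alpha\neq\beta$. Theorem~\ref{thm-Sp} confirms this if, for instance, $p''=q''=0$. For $n\ge2$, however,
\begin{itemize}
\item $z_{11}/w_{21}$ is proper biharmonic although $\alpha=\beta$,
\item $z_{11}/w_{12}$ is harmonic although $\alpha\ne\beta$,
\item $z_{12}/(z_{11}+w_{21})$ is not biharmonic.
\end{itemize}
The discrepancy comes from the terms mixing $z$ and $w$ in the formulae for $\kappa(P,Q)$ and $\kappa(Q,Q)$ used there. In particular, the term $E$ of \eqref{kappaQQ} is omitted.
\end{example}

\end{document}
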